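\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\PL}{\overleftarrow{P}}
\newcommand{\PR}{\overrightarrow{P}}
\newcommand{\tol}{\stackrel{l}{\longrightarrow}}
\newcommand{\tor}{\stackrel{r}{\longrightarrow}}

\title[A one-step estimate for Bregman projections]{A one-step estimate for alternating Bregman projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Noll's convergence theorem for alternating Bregman projections between non-convex sets, for zero and positive gaps and for every de-singularizing function. Each step is bounded on its own by an integral over the values it traverses, so no recursion between consecutive steps is needed. Local attraction and the rates of convergence follow from the same estimate in a few lines.

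\vspace{.1cm}
\noindent
{\bf Keywords.}
Bregman projections $\cdot$ angle condition $\cdot$ three-point inequality $\cdot$ Kurdyka-\L ojasiewicz inequality $\cdot$ finite length

\vspace{.1cm}
\noindent
{\bf AMS Classification.} 65K05 $\cdot$ 90C26 $\cdot$ 49J52
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a convex function of Legendre type on $\mathbb R^d$, and let $G$ be the interior of its domain. The {\it Bregman distance} of $x,y\in G$ is
$$
D(x,y)=f(x)-f(y)-\langle \nabla f(y),x-y\rangle .
$$
Two nonempty compact sets $A,B\subset G$ have set-valued left and right projectors
$$
\PL_B(a)=\argmin_{b'\in B}D(b',a),\qquad \PR_A(b)=\argmin_{a'\in A}D(b,a').
$$
An {\it alternating sequence} consists of points $a_k\in A$, $b_k\in B$ with $b_k\in\PL_B(a_k)$ and $a_{k+1}\in\PR_A(b_k)$ for $k\ge0$. As in \cite{N}, a {\it building block}
$$
a\tol b\tor a^+\tol b^+
$$
is a quadruple with $a\in A$, $b\in\PL_B(a)$, $a^+\in\PR_A(b)$, $b^+\in\PL_B(a^+)$. An {\it $rl$-block} $b\tor a^+\tol b^+$ is a triple with $b\in B$ satisfying the last two relations. No projection increases the distance:
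\begin{equation}\label{decrease}
D(b^+,a^+)\le D(b,a^+)\le D(b,a).
\end{equation}

Projections of this kind go back to Bregman \cite{Br}, and Csisz\'ar and Tusn\'ady \cite{CT} related the alternating scheme to the EM algorithm. For non-convex sets, Noll \cite[Thm.~7.1]{N} proved that the $b_k$ converge under two hypotheses, the {\it angle condition} and the {\it three-point inequality}. Euclidean versions are in \cite{NR,N21}. This theorem underlies the applications to the EM algorithm in \cite{N}, and our purpose is to simplify its proof.

Let $e_k$ be the excess of $D(b_k,a_k)$ over its limit, and let $\phi$ be the concave de-singularizing function in the angle condition. Up to constants, the two hypotheses give
$$
e_{k-1}-e_k\ \gtrsim\ \|b_{k-1}-b_k\|^2\ \gtrsim\ \phi'(e_k)^{-2}.
$$
With $e_{k-1}$ in place of $e_k$ on the right, we would get $\|b_{k-1}-b_k\|\lesssim\phi(e_{k-1})-\phi(e_k)$ and be done, as for the gradient methods of \cite{AMA}. The whole difficulty is this wrong index. The proof in \cite{N}, the only one we know, follows the standard scheme of \cite{AB,ABS}. It combines estimates from two consecutive steps, splits the resulting product by the arithmetic-geometric mean inequality, sums, and absorbs half of the sum into the left-hand side. Local attraction then takes a double induction, and the rates require solving a nonlinear difference inequality.

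Here we correct the index instead. Of the two numbers $e_k$ and $e_{k-1}-e_k$, one is at least $e_{k-1}/2$. Hence the same lower bound for $e_{k-1}-e_k$ does hold at $e_{k-1}$, once $\phi'(s)$ is replaced by $\phi'(s/2)+s^{-1/2}$. This function is still monotone and integrable at $0$, and nothing else about it matters. Convergence, attraction and rates are then read off from an estimate for a single building block.

The closest earlier idea is due to Merlet and Pierre \cite{MP}. For the backward Euler scheme and power functions $\phi$, they estimate the length of a step in two ways, according to whether or not the energy is halved. Our argument is a streamlined form of that device. We apply the alternative to the decrease of the value, which leaves one length estimate. We also dilate the argument of $\phi'$ rather than use homogeneity, which covers the arbitrary $\phi$ allowed in \cite{N}. A square-root correction of $\phi$, and the derivation of rates by integrating $\phi'^2$, appear in \cite[Sect.~3.2]{FGP}. The passage from angles to step lengths by the cosine theorem is from \cite{NR,N}. No result of these papers is used in the proofs below.

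Section~\ref{sect_prep} fixes the setting. Section~\ref{sect_step} states the two hypotheses and proves the one-step estimate. The main theorem and local attraction are in Section~\ref{sect_conv}, and the rates are in Section~\ref{sect_speed}. Section~\ref{sect_ex} shows that integrability cannot be dropped.

\section{Preparation}\label{sect_prep}
We keep the standing hypotheses of \cite[Sect.~2]{N}: the sets $A,B\subset G$ are compact, and $f$ is $C^2$ on $G$ with positive definite Hessian. In particular, $D$ is continuous on $G\times G$.

\subsection{Norm bounds}
The convex hull of $A\cup B$ is a compact subset of $G$. Taylor's formula on this set gives constants $0<m\le M$ with
\begin{equation}\label{bounds}
m^2\|x-y\|^2\le D(x,y)\le M^2\|x-y\|^2,\qquad x,y\in A\cup B.
\end{equation}

\subsection{Gaps}\label{sect_gap}
Write $b^*\sim a^*$ if $b^*\in\PL_B(a^*)$ and $a^*\in\PR_A(b^*)$. Along an alternating sequence, $D(b_k,a_k)$ and $D(b_k,a_{k+1})$ decrease to a common limit $v=\frac12r^{*2}$ by \eqref{decrease}. The {\it gap} of the sequence is $(K^*,r^*)$, where $K^*$ is the set of pairs $b^*\sim a^*$ such that $b^*$ is an accumulation point of the $b_k$ and $a^*$ is one of the $a_k$.

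Every accumulation point $(b^*,a^*)$ of the pairs $(b_k,a_k)$ satisfies $D(b^*,a^*)=v$ and lies in $K^*$. Indeed, $D(b_k,a)\ge D(b_k,a_{k+1})\ge v$ and $D(b,a_k)\ge D(b_k,a_k)\ge v$ for all $a\in A$, $b\in B$. In the limit, $D(b^*,a)\ge v$ and $D(b,a^*)\ge v$, so $b^*\sim a^*$.

\section{Angle condition and three-point inequality}\label{sect_step}
In this section we fix a pair $b^*\sim a^*$ and put $v=D(b^*,a^*)$. A function $(0,\infty)\to(0,\infty)$ is called {\it admissible} if it is non-increasing and integrable on $(0,1)$.

\begin{definition}\label{def_angle}
{\bf (Angle condition).}
The {\it $rl$-angle condition} holds at $(b^*,a^*)$ if there are a neighborhood $W$ of this pair and an admissible $g$ such that
\begin{equation}\label{angle}
g(e^+)^2\,D(b^+,a^+)\,(1-\cos\alpha)\ge1
\end{equation}
for all $rl$-blocks with $(b^+,a^+)\in W$ and $e^+:=D(b^+,a^+)-v>0$. Here $\alpha$ is the angle between $b-a^+$ and $b^+-a^+$. Both vectors are nonzero, since $D(b,a^+)\ge D(b^+,a^+)>0$.
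\end{definition}

\begin{remark}\label{rem_angle}
This covers the condition of \cite[Def.~5.1, Rem.~5.4]{N}, which asks for $1-\cos\alpha\ge\gamma\sigma(e^+)$ when $e^+<\eta$, with constants $\gamma,\eta>0$ and
$$
\sigma(s)=\phi'(s)^{-2}\ \text{ if } v>0,\qquad \sigma(s)=s^{-1}\phi'(s)^{-2}\ \text{ if } v=0.
$$
There $\phi$ is continuous and concave on $[0,\eta)$ with $\phi(0)=0$, and $C^1$ on $(0,\eta)$ with $\phi'>0$. To obtain \eqref{angle}, shrink $W$ until $D<v+\eta/2$ on it, and take $g(s)=c\,\phi'(\min\{s,\eta/2\})$, with $c=(\gamma v)^{-1/2}$ if $v>0$ and $c=\gamma^{-1/2}$ if $v=0$.
\end{remark}

\begin{definition}
{\bf (Three-point inequality, \cite[Def.~6.3]{N}).}
The {\it $rl$-three-point inequality} holds at $(b^*,a^*)$ if there are a neighborhood $W$ of this pair and $\ell>0$ such that all $rl$-blocks with $(b^+,a^+)\in W$ satisfy
\begin{equation}\label{three}
D(b,a^+)\ge D(b^+,a^+)+\ell D(b,b^+).
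\end{equation}
\end{definition}

\begin{lemma}\label{lem_step}
{\bf (One-step estimate).}
Assume both conditions at $(b^*,a^*)$. Then there are an open neighborhood $W$ of $(b^*,a^*)$, a constant $C>0$ and an admissible $h$ with the following property. Let $a\tol b\tor a^+\tol b^+$ be a building block with $(b^+,a^+)\in W$, put $e=D(b,a)-v$ and $e^+=D(b^+,a^+)-v$, and suppose $e^+\ge0$. Then
\begin{align}
h(e)^2\,(e-e^+)&\ge1\qquad\text{if } e>0,\label{drop}\\
\|b-b^+\|&\le C\int_{e^+}^{e}h(s)\,ds.\label{step}
\end{align}
\end{lemma}

\begin{proof}
Choose an open $W$ that serves for both conditions, and put
$$
\Delta=e-e^+,\qquad C=\frac1{m\sqrt\ell},\qquad h(s)=\sqrt2\,\bigl(CM\,g(s/2)+s^{-1/2}\bigr).
$$
Then $h$ is admissible. By \eqref{decrease}, \eqref{three} and \eqref{bounds},
\begin{equation}\label{upper}
\|b-b^+\|\le C\sqrt\Delta .
\end{equation}
This settles the case $e=0$, so let $e>0$.

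1) Suppose $e^+>0$, and let $p=\|b-a^+\|$, $q=\|b^+-a^+\|$. The cosine theorem, \eqref{bounds} and \eqref{angle} give
$$
2\|b-b^+\|^2=(p+q)^2(1-\cos\alpha)+(p-q)^2(1+\cos\alpha)\ge q^2(1-\cos\alpha)\ge\frac1{M^2g(e^+)^2}.
$$
With \eqref{upper}, this yields $\sqrt2\,CM\,g(e^+)\sqrt\Delta\ge1$.

2) Since $e=e^++\Delta$, we have $e^+\ge e/2$ or $\Delta\ge e/2$. In the first case $g(e/2)\ge g(e^+)$, so $h(e)\sqrt\Delta\ge1$ by 1). In the second case $h(e)\sqrt\Delta\ge\sqrt{2/e}\,\sqrt{e/2}=1$. This proves \eqref{drop}. As $h$ is non-increasing, it follows that
$$
\sqrt\Delta\le h(e)\,\Delta\le\int_{e^+}^eh(s)\,ds,
$$
and \eqref{upper} gives \eqref{step}.
\end{proof}

\section{Convergence}\label{sect_conv}
In view of Remark~\ref{rem_angle}, the following contains \cite[Thm.~7.1]{N}.

\begin{theorem}\label{thm_main}
{\bf (Global convergence).}
If the $rl$-angle condition and the $rl$-three-point inequality hold at each pair of the gap $K^*$ of an alternating sequence $a_k,b_k$, then $\sum_k\|b_k-b_{k-1}\|<\infty$. In particular, the $b_k$ converge.
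\end{theorem}

\begin{proof}
Let $v=\frac12r^{*2}$ and $e_k=D(b_k,a_k)-v$, so that $e_k$ decreases to $0$. By Section~\ref{sect_gap}, Lemma~\ref{lem_step} applies with this $v$ at every accumulation point of the pairs $(b_k,a_k)$. These points form a compact set, so finitely many of the open sets $W$ cover it. As $B\times A$ is compact, their union contains $(b_k,a_k)$ for all $k$ beyond some $n_0$. Let $C$ and $h$ be the maxima of the finitely many constants and admissible functions involved. For $n\ge n_0$, adding the estimates \eqref{step} gives
\begin{equation}\label{tail}
\sum_{k>n}\|b_k-b_{k-1}\|\le C\sum_{k>n}\int_{e_k}^{e_{k-1}}h(s)\,ds=C\int_0^{e_n}h(s)\,ds<\infty .
\end{equation}
Hence the $b_k$ form a Cauchy sequence.
\end{proof}

This completes the proof of the main theorem. Since \eqref{step} involves only one step, it also provides a Lyapunov function near a point of $A\cap B$. This replaces the double induction in the proof of \cite[Thm.~7.3]{N}.

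\begin{theorem}\label{thm_attract}
{\bf (Convergence by attraction).}
Assume the $rl$-angle condition and the $rl$-three-point inequality at $(x^*,x^*)$, where $x^*\in A\cap B$. Then there is $\delta>0$ such that, for any alternating sequence with a term at distance less than $\delta$ from $x^*$, the $a_k$ and the $b_k$ converge to a common limit in $A\cap B$.
\end{theorem}

\begin{proof}
Take $W,C,h$ from Lemma~\ref{lem_step}, where now $v=0$. Put $e_k=D(b_k,a_k)$ and $\kappa=1+2M/m$.

1) We have $e_k\le D(b_{k-1},a_k)\le D(b_{k-1},x^*)$ and $e_k\le D(x^*,a_k)$. So if $b_{k-1}$ or $a_k$ is within $t$ of $x^*$, then \eqref{bounds} and the triangle inequality give
\begin{equation}\label{near}
e_k\le M^2t^2,\qquad \|a_k-x^*\|\le\kappa t,\qquad \|b_k-x^*\|\le\kappa t .
\end{equation}
Hence there is $\epsilon>0$, independent of the sequence, such that $\|b_{k-1}-x^*\|<\epsilon$ implies $(b_k,a_k)\in W$.

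2) Define
$$
L_k=\|b_k-x^*\|+C\int_0^{e_k}h(s)\,ds .
$$
If $L_{k-1}<\epsilon$, then $(b_k,a_k)\in W$, and \eqref{step} gives $L_k\le L_{k-1}$. Choose $\delta>0$ with $\kappa\delta+C\int_0^{M^2\delta^2}h<\epsilon$. If $b_{n-1}$ or $a_n$ is within $\delta$ of $x^*$, then $L_n<\epsilon$ by \eqref{near}. Consequently $(b_k,a_k)\in W$ for all $k>n$, and summing \eqref{step} shows that the $b_k$ converge.

3) If the $e_k$ had a limit $\bar e>0$, then \eqref{drop} would give $e_{k-1}-e_k\ge h(\bar e)^{-2}$ for all $k>n$, which is impossible. So $e_k\to0$, and $\|a_k-b_k\|\to0$ by \eqref{bounds}. The common limit lies in both closed sets.
\end{proof}

\section{Speed of convergence}\label{sect_speed}
The rates of \cite[Cor.~9.1]{N}, which concern $\phi'(s)=s^{-\theta}$, come from integrating $h^2$ instead of $h$.

\begin{corollary}
In Theorem~{\rm\ref{thm_main}}, suppose that $g(s)=O(s^{-\theta})$ as $s\to0$ at each pair of $K^*$, for a fixed $\theta\in[\frac12,1)$. Let $b^*=\lim b_k$. If $\theta>\frac12$, then $\|b_k-b^*\|=O(k^{-(1-\theta)/(2\theta-1)})$. If $\theta=\frac12$, the convergence is R-linear. When $r^*=0$, the same bounds hold for $\|a_k-b^*\|$.
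\end{corollary}

\begin{proof}
The function $h$ in \eqref{tail} now satisfies $h(s)\le cs^{-\theta}$ on $(0,e_0]$ for some $c$. Hence $\|b_k-b^*\|=O(e_k^{1-\theta})$. When $r^*=0$, we also have $\|a_k-b_k\|\le m^{-1}e_k^{1/2}=O(e_k^{1-\theta})$.

It remains to bound $e_k$, and we may assume $e_k>0$ for all $k$. By \eqref{drop}, $\int_{e_k}^{e_{k-1}}h^2\ge1$ for $k>n_0$. Therefore
$$
k-n_0\le c^2\int_{e_k}^{e_{n_0}}s^{-2\theta}\,ds .
$$
This gives $e_k=O(k^{-1/(2\theta-1)})$ if $\theta>\frac12$, and $e_k=O(\exp(-k/c^2))$ if $\theta=\frac12$.
\end{proof}

\section{Example}\label{sect_ex}
Theorem~\ref{thm_main} fails for the non-integrable function $g(s)=c/s$. In the notation of Remark~\ref{rem_angle}, it fails for $\sigma(s)=s^2$. Thus the convention in \cite[Rem.~5.4]{N} that $\sigma$ comes from a de-singularizing function cannot be omitted. The example is a spiral in the spirit of \cite{AMA,BN}.

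\begin{example}
Take $f=\frac12\|\cdot\|^2$ on $\mathbb R^4$, and put
$$
x_k=(\cos\ln k,\ \sin\ln k,\ k^{-1/4}),\qquad b_k=(x_k,0),\qquad a_k=\bigl(x_k,\sqrt{1+2/k}\bigr).
$$
The $x_k$ accumulate on a whole circle $S$, so the $b_k$ diverge. For a large $k_0$, let
$$
A=\{a_k:k\ge k_0\}\cup(S\times\{1\}),\qquad B=\{b_k:k\ge k_0\}\cup(S\times\{0\}).
$$
Each $(x,t)\in A$ projects to $(x,0)\in B$, so \eqref{three} holds with $\ell=1$ by Pythagoras. For $x\in S$, the point $(x,0)$ projects to $(x,1)$.

We claim that $\PR_A(b_k)=\{a_{k+1}\}$ for large $k$. A point of $A$ at least as close to $b_k$ as $a_k$ has its third coordinate within $\sqrt{2/k}$ of $k^{-1/4}$. It is therefore of the form $a_{k+i}$, with $i/k\to0$ uniformly as $k\to\infty$. Uniformly for these $i$, and also for $i=1$,
$$
k^2\bigl(\|b_k-a_{k+i}\|^2-\|b_k-a_k\|^2\bigr)=k^2\|x_{k+i}-x_k\|^2-\frac{2ik}{k+i}=(1+o(1))\,i^2-(2+o(1))\,i .
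$$
For large $k$, the unique integer minimizer is $i=1$, which proves the claim.

So $a_k,b_k$, $k\ge k_0$, is an alternating sequence with $v=\frac12$ and $e_k=1/k$. The only $rl$-blocks with $e^+>0$ are $b_{k-1}\tor a_k\tol b_k$. Their angles satisfy $\tan\alpha_k=\|x_k-x_{k-1}\|/\sqrt{1+2/k}\sim1/k$, so $1-\cos\alpha_k\ge\gamma e_k^2$ for some $\gamma>0$. Hence \eqref{angle} holds with $g(s)=c/s$ for a suitable $c$.
\end{example}

\end{document}
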